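\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{A short proof of the amplitude dependent wave envelope estimate for the cone in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the Guth--Maldague bound for the superlevel sets of a function with Fourier support near the light cone in $\R^3$. One splitting into $L^2$ and $L^\infty$ parts keeps track of the amplitude. The main geometric input is that a nonzero trigonometric polynomial of degree one has at most two zeros. The proof uses no wave packets, pruning, broad/narrow analysis or Lorentz rescaling, and it assumes no square function or decoupling theorem.
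\end{abstract}

\maketitle

\section{Introduction}

We reprove the superlevel set estimate of Guth and Maldague \cite{GM} for the cone by applying $L^2$ orthogonality to the large parts of functions. Their estimate belongs to a line of results obtained by separating the high and low frequencies of a square function, which includes \cite{GSW}, \cite{GMW} and \cite{GWZ}. It yields the sharp square function, decoupling and small cap decoupling inequalities for the cone \cite{GM}. It is also a base case in the work of Jeong and Oh \cite{JO} on moment curves in higher dimensions.

We follow the conventions of \cite[\S5]{GM}. Let $R\ge 64$ be a power of $4$, and let $\mc N_{R^{-1}}(\Gamma)$ be the $R^{-1}$-neighborhood of\footnote{To include the lower half of the cone, with planks $-\theta$, write $f=f^++f^-$ according to the sign of $\xi_3$ and apply the result to $f^+$ and $\overline{f^-}$.}
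\[ \Gamma=\{\xi\in\R^3:\ \xi_1^2+\xi_2^2=\xi_3^2,\ \tfrac12\le \xi_3\le 2\}. \]
For dyadic $s\in[R^{-1/2},1]$, cut $[0,2\pi)$ into arcs of length $2\pi s$. Sorting the points of $\mc N_{s^2}(\Gamma)$ by the polar angle of $(\xi_1,\xi_2)$ gives the family $\bS_s$ of planks of scale $s$. We identify each plank with its arc, and we reserve the letter $\theta$ for planks of scale $R^{-1/2}$. If $\widehat f$ is supported in $\mc N_{R^{-1}}(\Gamma)$, put $\widehat{f_\theta}=1_\theta\widehat f$ and
\[ f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad g_\tau=\sum_{\theta\subset\tau}|f_\theta|^2 . \]
At the left endpoint $\w$ of $\tau\in\bS_s$, take the orthogonal frame $\mathbf c=(\cos\w,\sin\w,1)$, $\mathbf n=(\cos\w,\sin\w,-1)$, $\mathbf t=(-\sin\w,\cos\w,0)$, and set
\[ U_{\tau,R}=\{x\in\R^3:\ |\mathbf c\cdot x|\le Rs^2,\ |\mathbf t\cdot x|\le Rs,\ |\mathbf n\cdot x|\le R\}. \]
The wave envelopes $U\|U_{\tau,R}$ are the members of a tiling of $\R^3$ by translates of this box. Finally, let $S_Uf=(g_\tau W_U)^{1/2}$, where $W_U\ge0$ is a weight adapted to $U$. We only need to know that $W_U\gtrsim1$ on $U$.

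\begin{theorem}[Guth--Wang--Zhang \cite{GWZ}]\label{gwz}
If $f$ is a Schwartz function with Fourier support in $\mc N_{R^{-1}}(\Gamma)$ and $\e>0$, then
\[ \int|f|^4\le C_\e R^\e\sum_{\substack{R^{-1/2}<s<1\\ s\text{ dyadic}}}\ \sum_{\tau\in\bS_s}\ \sum_{U\|U_{\tau,R}}|U|^{-1}\|S_Uf\|_2^4 . \]
\end{theorem}

The amplitude dependent estimate discards the envelopes which carry too little energy to affect a given superlevel set.

\begin{theorem}[Guth--Maldague {\cite[Theorem 2]{GM}}]\label{main}
For each $\e>0$ there is $C_\e$ such that, for all $f$ as above and all $\alpha>0$,
\begin{equation}\label{maineq}
\alpha^4|\{x\in\R^3:|f(x)|>\alpha\}|\le C_\e R^\e\sum_{\substack{R^{-1/2}<s<1\\ s\text{ dyadic}}}\ \sum_{\tau\in\bS_s}\ \sum_{U\in\mc G_\tau(\alpha)}|U|^{-1}\|S_Uf\|_2^4 .
\end{equation}
Here $\mc G_\tau(\alpha)$ consists of the $U\|U_{\tau,R}$ with $C_\e R^\e|U|^{-1}\|S_Uf\|_2^2\ge\alpha^2/(\#\tau)^2$, and $\#\tau$ is the number of $\tau'\in\bS_s$ with $f_{\tau'}\not\equiv0$.
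\end{theorem}

We prove \eqref{maineq} with the larger quantity $\int_{\{|f|>\alpha\}}|f|^4$ on the left, a form also recorded in \cite{JO}. Letting $\alpha\to0$ then gives Theorem \ref{gwz}, which is not used in the proof.

The argument of \cite{GM}, the only earlier proof of Theorem \ref{main} that we know, has three stages. It first establishes a version for the parabola by pruning wave envelopes, together with high/low lemmas and a broad/narrow reduction. A second pruning gives a Kakeya-type estimate for the cone. The two are then combined by Lorentz rescaling in an induction on two radii. Pruning also appears in later refinements for the parabola, such as \cite{Joh} and \cite{Du}. Recently Cushman, Demeter and Wu \cite{CDW} found a short proof of the square function estimate for the cone, with a sharp logarithmic loss. It rests on a quartic identity and does not involve an amplitude.

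We make two changes to the scheme of \cite{GM}. The elementary Lemma \ref{orth} replaces both prunings, so the function $f$ stays fixed throughout the iteration. A recursion in one angular scale, driven by a single bilinear estimate, replaces the theorem for the parabola, the rescaling and the two-parameter induction.

The individual ingredients have well known sources. The splitting in Lemma \ref{orth} is the one in Marcinkiewicz interpolation. The use of Whitney pairs goes back to \cite{TVV}. The orthogonality between different pairs is a form of \cite[Lemma 4.2]{GWZ} and of the interlacing principle in \cite{CDW}, where $|f|^2$ is also sorted by dyadic angular gaps. The orthogonality within one pair is that of Fefferman and C\'ordoba \cite{Fef,Cor}. Treating a thin slice of the cone like a cylinder is an idea from \cite{PS,BD,GWZ}, and reading points of $\R^3$ as functions on the circle is familiar from the study of circle tangencies \cite{Wol}. The frequency decomposition in \S\ref{kaksec} is a version of the one behind \cite[Lemma 1.4]{GWZ}, and the pigeonholing in \S\ref{redsec} is standard (compare \cite[\S6]{GM}). No result from these papers is assumed.

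After an outline in \S\ref{strategy}, we prove the orthogonality lemma in \S\ref{tools}. In \S\ref{itersec} we state two lemmas about the cone and run the recursion, and in \S\ref{redsec} we deduce Theorem \ref{main}. The two lemmas are proved in \S\ref{bilsec} and \S\ref{kaksec}.

The letters $C$ and $c$ denote large and small absolute constants which may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. A subscript $\e$ allows dependence on $\e$. All scales are dyadic.

\subsection{Proof strategy}\label{strategy}

To a frequency $\xi\in\R^3$ attach the trigonometric polynomial
\[ P_\xi(\w)=\xi_3-\xi_1\cos\w-\xi_2\sin\w , \]
which depends linearly on $\xi$. If $\eta\in\mc N_{R^{-1}}(\Gamma)$ has polar angle $\w_0$, then
\begin{equation}\label{Peta}
P_\eta(\w)=\eta_3\big(1-\cos(\w-\w_0)\big)+O(R^{-1}).
\end{equation}
So if $\rho,\rho'$ are separated planks and $\xi\in\rho-\rho'$, then $P_\xi$ changes sign between $\rho$ and $\rho'$. Since $P_\xi$ has at most two zeros, the products $f_\rho\overline{f_{\rho'}}$ at one scale of a Whitney decomposition are almost orthogonal.

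At a cost of $K^{O(1)}$, paid once, we may confine $\xi_3$ to an interval of length about $1/K$, where $K\sim R^\e$. The orthogonality then survives when $\rho$ and $\rho'$ are each cut into $K$ parts. Hence $f_\rho\overline{f_{\rho'}}$ is controlled by $G_\rho$ and $G_{\rho'}$, where $G_\rho$ is the sum of $|f_\sigma|^2$ over the $K$ parts $\sigma$ of $\rho$. We expand each $|f_\sigma|^2$ into Whitney pairs again and repeat. After $O(1/\e)$ rounds only the diagonal terms $g_\tau$ are left.

To see the role of $\alpha$, suppose that no $f_\theta$ vanishes. For $\tau\in\bS_s$ we only integrate $G_\tau^2$ over the set where $G_\tau$ exceeds roughly $\alpha^2s^2/K$. By Lemma \ref{orth}, passing to Whitney pairs of scale $t<s/K$ divides this height by the number of pairs, about $s/t$, and by a further factor $K$ from Cauchy--Schwarz. The new height is $\alpha^2st/K^2\ge\alpha^2t^2/K$. It has the same form as the old one, so the factors of $K$ do not accumulate.

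\section{Orthogonality above a given height}\label{tools}

For $F\in L^2(\R^3)$ and $\lambda>0$, define
\[ E(F,\lambda)=\int_{\{|F|>\lambda\}}|F|^2 . \]
This quantity increases with $|F|$ and decreases with $\lambda$, and $E(aF,a\lambda)=a^2E(F,\lambda)$ for $a>0$. Since $|F_1+\dots+F_n|\le n\max_i|F_i|$, we have
\begin{equation}\label{sum}
E(F_1+\dots+F_n,\,n\lambda)\le n^2\sum_{i=1}^nE(F_i,\lambda).
\end{equation}
If $|F|\le|u|+\lambda$, then $|F|\le2|u|$ wherever $|F|>2\lambda$. Thus
\begin{equation}\label{split}
|F|\le|u|+\lambda\quad\Longrightarrow\quad E(F,2\lambda)\le4\|u\|_2^2 .
\end{equation}
In particular, let $\nu$ be a positive measure of mass at most $A$. Then $|F|*\nu\le(|F|1_{\{|F|>\lambda\}})*\nu+A\lambda$, so
\begin{equation}\label{conv}
E(|F|*\nu,\,2A\lambda)\le4A^2E(F,\lambda).
\end{equation}

\begin{lemma}[Truncated orthogonality]\label{orth}
Let $F_{ij}\in L^2(\R^3)$ be a finite family in which the index $i$ takes at most $n$ values. Let $k_{ij}$ be complex measures with $F_{ij}=F_{ij}*k_{ij}$, and assume that
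\begin{enumerate}
\item[(a)] for each $\xi$, at most $A$ of the numbers $\widehat{k_{ij}}(\xi)$ are nonzero;
\item[(b)] for each $i$ there is a positive measure $\nu_i$ of mass at most $A$ such that $|k_{ij}|\le\nu_i$ for all $j$.
\end{enumerate}
If $\Omega_i$ are measurable sets such that $\sum_j|F_{ij}|\le\lambda$ outside $\Omega_i$, then
\[ E\Big(\sum_{i,j}F_{ij},\,2An\lambda\Big)\le4A^3\sum_i\int_{\Omega_i}\sum_j|F_{ij}|^2 . \]
\end{lemma}

\begin{proof}
Write $\sum F_{ij}=u+v$, where $u=\sum(1_{\Omega_i}F_{ij})*k_{ij}$ and $v=\sum(1_{\Omega_i^c}F_{ij})*k_{ij}$. By (b),
\[ |v|\le\sum_i\Big(1_{\Omega_i^c}\sum_j|F_{ij}|\Big)*\nu_i\le An\lambda . \]
By Plancherel's theorem, (a), and the bound $|\widehat{k_{ij}}|\le A$, we have $\|u\|_2^2\le A^3\sum\|1_{\Omega_i}F_{ij}\|_2^2$. Now apply \eqref{split}.
\end{proof}

\section{The main iteration}\label{itersec}

Fix $0<\e<\frac1{10}$. Let $K$ be the power of $2$ with $C_0R^\e\le K<2C_0R^\e$, where $C_0\ge8$ is an absolute constant chosen in \S\ref{bilsec}. Put
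\[ L=\log_2R,\qquad \ell=\lceil\e^{-2}\rceil,\qquad M=2^{\ell+2}R^{2\e^2}. \]
Given a nonempty set $\mc A\subset\bS_{R^{-1/2}}$, call a plank \emph{active} if it contains a member of $\mc A$. Let $N_s$ be the number of active planks of scale $s$. For $t\le s$, let $D(s,t)$ be the largest number of active planks of scale $t$ inside one plank of scale $s$.

\begin{definition}
Let $\widehat f$ be bounded and supported in $\bigcup_{\theta\in\mc A}\theta$. The pair $(f,\mc A)$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] all members of $\mc A$ lie in one plank $Q\in\bS_{1/4}$;
\item[(R2)] there is $h\in[\frac14,3]$ such that $|\xi_3-h|\le1/K$ on the support of $\widehat f$;
\item[(R3)] $N_sD(s,t)\le MN_t$ whenever $R^{-1/2}\le t\le s\le1$.
\end{enumerate}
\end{definition}

Except in \S\ref{redsec}, we assume from now on that $(f,\mc A)$ is regular, and we only consider planks inside $Q$. We need the following notation.
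\begin{enumerate}
\item Two planks of the same scale are \emph{near} if they are equal or adjacent. An ordered pair $(\rho,\rho')$ in $\bS_t$ is a \emph{Whitney pair} if $\rho,\rho'$ are not near but their parents in $\bS_{2t}$ are. The centers of the two arcs are then between $4\pi t$ and $6\pi t$ apart, and each $\rho$ has at most three partners $\rho'$.
\item Let $t_0=KR^{-1/2}$. For $s\ge t_0$ and $\tau\in\bS_s$, put
\[ G_\tau=\sum_{\sigma\in\bS_{s/K},\ \sigma\subset\tau}|f_\sigma|^2 . \]
\item Let $|\cdot|_\tau$ be the norm with unit ball $U_{\tau,R}$, and let $w_\tau(x)=|U_{\tau,R}|^{-1}(1+|x|_\tau)^{-4}$, so that $\|w_\tau\|_1\sim1$.
\item For $\beta>0$, define
\begin{gather*}
X_s(\beta)=\sum_{\tau\in\bS_s}E\Big(G_\tau,\frac{\beta}{N_sN_{s/K}}\Big),\\
Y(\beta)=\sum_{R^{-1/2}<s\le\frac14}\ \sum_{\tau\in\bS_s}E\Big(g_\tau,\frac\beta{N_s^2}\Big),\qquad
Z(\beta)=\sum_{R^{-1/2}<s\le\frac14}\ \sum_{\tau\in\bS_s}E\Big(g_\tau*w_\tau,\frac\beta{N_s^2}\Big).
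\end{gather*}
All three are nonincreasing in $\beta$.
\end{enumerate}

The geometry of the cone enters through the next two lemmas. Both are applications of Lemma \ref{orth}.

\begin{lemma}[Bilinear estimate]\label{bil}
Let $t_0\le t\le s\le\frac14$ and $\tau\in\bS_s$. For any set $\mc P$ of Whitney pairs of scale $t$ inside $\tau$, and any $\lambda>0$,
\[ E\Big(\sum_{(\rho,\rho')\in\mc P}f_\rho\overline{f_{\rho'}},\ C\,D(s,t)\,D(t,t/K)\,\lambda\Big)\lesssim\sum_{\rho\in\bS_t,\ \rho\subset\tau}E(G_\rho,\lambda). \]
\end{lemma}

\begin{lemma}[Kakeya-type estimate]\label{kak}
For all $\beta>0$, we have $Y(CLM\beta)\lesssim L^3Z(\beta)$.
\end{lemma}

Granting these, we prove the main estimate in the regular case.

\begin{prop}\label{iter}
There is $B=B(\e,R)\lesssim_\e R^{10\e}$ such that $E(|f|^2,B\beta)\le BZ(\beta)$ for every regular pair $(f,\mc A)$ and every $\beta>0$.
\end{prop}

\begin{proof}
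If $t_0>\frac14$, then $|f|^2\le Kg_Q$ by Cauchy--Schwarz. Hence $E(|f|^2,K\beta)\le K^2Y(\beta)$, and Lemma \ref{kak} finishes the proof. So assume that $t_0\le\frac14$.

\medskip
\noindent\underline{Step 1: Whitney expansion.} Let $t_0\le s\le\frac14$ and $\tau\in\bS_s$. We claim that
\begin{equation}\label{whit}
G_\tau\le3Kg_\tau+\sum_{t_0\le t<s/K}|F_{\tau,t}|,
\end{equation}
where $F_{\tau,t}$ is the sum of $f_\rho\overline{f_{\rho'}}$ over the Whitney pairs of scale $t$ which lie in a common $\sigma\in\bS_{s/K}$ with $\sigma\subset\tau$. If $s/K\le t_0$, then $G_\tau\le Kg_\tau$ by Cauchy--Schwarz. Otherwise, define $\Delta_t$ like $F_{\tau,t}$, but with near pairs in place of Whitney pairs. Then
\[ \Delta_{s/K}=G_\tau,\qquad \Delta_{2t}-\Delta_t=F_{\tau,t},\qquad |\Delta_{t_0}|\le3\sum_{\rho\in\bS_{t_0},\ \rho\subset\tau}|f_\rho|^2\le3Kg_\tau , \]
and \eqref{whit} follows.

\medskip
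\noindent\underline{Step 2: The recursion.} Let $\Lambda=CL^3M^2$ with $C$ large. We claim that
\begin{equation}\label{rec}
X_s(\Lambda\beta)\le\Lambda\max_{t_0\le t<s/K}X_t(\beta)+\Lambda K^2Y(\beta/K^2),
\end{equation}
where an empty maximum is $0$. Put $\mu=\Lambda\beta/(LN_sN_{s/K})$. The right hand side of \eqref{whit} has at most $L$ terms, so \eqref{sum} gives
\[ X_s(\Lambda\beta)\le L^2\sum_{\tau\in\bS_s}\Big(E(3Kg_\tau,\mu)+\sum_{t_0\le t<s/K}E(F_{\tau,t},\mu)\Big). \]
Since $N_{s/K}\le KN_s$, we have $\mu/(3K)\ge\beta/(K^2N_s^2)$. Hence $\sum_\tau E(3Kg_\tau,\mu)\le9K^2Y(\beta/K^2)$. For $t<s/K$, two applications of (R3) and the inequality $N_t\ge N_{s/K}$ give
\[ \frac{D(s,t)\,D(t,t/K)}{N_tN_{t/K}}\le\frac{M^2}{N_sN_t}\le\frac{M^2}{N_sN_{s/K}} . \]
Therefore $\mu$ is at least the height on the left hand side of Lemma \ref{bil} when $\lambda=\beta/(N_tN_{t/K})$. That lemma yields $\sum_\tau E(F_{\tau,t},\mu)\lesssim X_t(\beta)$. Summing over $t$ proves \eqref{rec}.

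\medskip
\noindent\underline{Step 3: Iteration.} By \eqref{rec} and induction on $n\ge1$,
\[ X_s(\Lambda^n\beta)\le n\Lambda^nK^2Y(\beta/K^2)\qquad\text{whenever } t_0\le s\le\min(K^nt_0,\tfrac14). \]
Take $n=\lceil1/(2\e)\rceil\le1/\e$, so that $s=\frac14$ is allowed. Since $|f|^2\le KG_Q$,
\[ E(|f|^2,K\Lambda^n\beta)\le K^2E(G_Q,\Lambda^n\beta)\le K^2X_{1/4}(\Lambda^n\beta)\le nK^4\Lambda^nY(\beta/K^2). \]
Replace $\beta$ by $CK^2LM\beta$ and apply Lemma \ref{kak}. Since $\Lambda\lesssim_\e R^{5\e^2}$, we have $\Lambda^n\lesssim_\e R^{5\e}$, and the proposition follows.
\end{proof}

\section{Theorem \ref{main} from Proposition \ref{iter}}\label{redsec}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\not\equiv0$ be as in the theorem. We write $f$ as a sum of few regular pieces.

First sort the planks $\theta$ with $f_\theta\not\equiv0$ into at most four classes satisfying (R1). Let $\kappa$ be the power of $2$ with $R^{\e^2}\le\kappa<2R^{\e^2}$, and put $s_j=\min(1,\kappa^jR^{-1/2})$ for $0\le j\le\ell$. Note that $s_\ell=1$. For $j=1,\dots,\ell$ in turn, refine each class as follows. Group its active planks of scale $s_j$ by the dyadic size of the number of active planks of scale $s_{j-1}$ which they contain, and split the class accordingly. This does not separate members of a class which share a plank of scale $s_j$, so the counts arranged at earlier steps are preserved.

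We end with at most $4(1+\log_2\kappa)^\ell$ classes $\mc A$. For each of them there are numbers $n_j$ such that every active plank of scale $s_j$ contains between $n_j$ and $2n_j$ active planks of scale $s_{j-1}$. Given $t\le s$, choose $i\le j$ minimal with $s_i\ge t$ and $s_j\ge s$. Then
\[ N_sD(s,t)\le\kappa^2N_{s_j}D(s_j,s_i)\le2^\ell\kappa^2N_{s_j}n_{i+1}\cdots n_j\le2^\ell\kappa^2N_{s_i}\le MN_t , \]
which is (R3). Also, $N_s$ is at most the number $\#\tau$ in Theorem \ref{main}.

Next fix $\psi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\psi(\cdot-k)=1$, and split each function $\sum_{\theta\in\mc A}f_\theta$ using the Fourier multipliers $\psi(K\xi_3-k)$. Only $O(K)$ of the resulting pieces are nonzero, and they satisfy (R2) with $h=k/K$. Altogether $f=f^1+\dots+f^q$, where $q\lesssim_\e R^{2\e}$ and each $f^i$ forms a regular pair with its class. By Cauchy--Schwarz and \eqref{sum},
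\begin{equation}\label{pieces}
E(|f|^2,q^2\lambda)\le q^4\sum_{i=1}^qE(|f^i|^2,\lambda).
\end{equation}

It remains to return from $f^i$ to $f$. Each multiplier $\psi(K\xi_3-k)$ acts by convolution with a measure on the $x_3$-axis whose variation $\nu$ has mass $\|\check\psi\|_1$. By Cauchy--Schwarz, $|f^i_\theta|^2\lesssim|f_\theta|^2*\nu$ for every $\theta$. Let $\tilde g_\tau$ be the function which equals $|U|^{-1}\int_Ug_\tau$ on each $U\|U_{\tau,R}$. Since $w_\tau(x-y)\sim w_\tau(x-y')$ when $y,y'$ lie in the same $U$,
\[ \Big(\sum_{\theta\subset\tau}|f^i_\theta|^2\Big)*w_\tau\lesssim g_\tau*w_\tau*\nu\sim\tilde g_\tau*(w_\tau*\nu). \]
Combine \eqref{pieces}, Proposition \ref{iter}, \eqref{conv} and the bound $N_s\le\#\tau$. For some $B'\lesssim_\e R^{20\e}$, we get
\[ \int_{\{|f|>\alpha\}}|f|^4=E(|f|^2,\alpha^2)\le B'\sum_{R^{-1/2}<s\le\frac14}\ \sum_{\tau\in\bS_s}E\Big(\tilde g_\tau,\frac{\alpha^2}{B'(\#\tau)^2}\Big). \]
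On each $U$ the function $\tilde g_\tau$ is a constant of size at most $C|U|^{-1}\|S_Uf\|_2^2$. So the term indexed by $\tau$ is at most a constant times the sum of $|U|^{-1}\|S_Uf\|_2^4$ over those $U$ with $CB'|U|^{-1}\|S_Uf\|_2^2\ge\alpha^2/(\#\tau)^2$. Replacing $\e$ by $\e/20$ gives the theorem.
\end{proof}

\section{A bilinear estimate on a thin slice (Proof of Lemma \ref{bil})}\label{bilsec}

We may discard the pairs with an inactive member, which leaves at most $3D(s,t)$ pairs. We will apply Lemma \ref{orth} to the functions $F_{ij}=f_\sigma\overline{f_{\sigma'}}$. Here $i=(\rho,\rho')\in\mc P$, and $j=(\sigma,\sigma')$ runs over the pairs of active planks of scale $t/K$ with $\sigma\subset\rho$ and $\sigma'\subset\rho'$.

Fix $(\rho,\rho')$, and let $a,b$ be the centers of their arcs. Both arcs lie in a quarter circle, so $t\le\frac1{16}$, and for all angles $\w\in\rho$ and $\w'\in\rho'$,
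\begin{equation}\label{angles}
|a-\w|,\ |b-\w'|\le\pi t,\qquad\qquad3\pi t\le|a-\w'|,\ |b-\w|\le\min(7\pi t,\tfrac\pi2).
\end{equation}
Define a linear map $T:\R^3\to\R^2$ by $T\xi=Kt^{-2}(P_\xi(a),P_\xi(b))$. If $\sigma,\sigma'$ have centers $\w,\w'$, put
\[ p_{\sigma,\sigma'}=hKt^{-2}\big(\cos(a-\w')-\cos(a-\w),\ \cos(b-\w')-\cos(b-\w)\big). \]
These points have three properties.

\begin{enumerate}
\item[(i)] \emph{$|T\xi-p_{\sigma,\sigma'}|\lesssim1$ on the Fourier support of $f_\sigma\overline{f_{\sigma'}}$.}

Let $\eta$ be in the Fourier support of $f_\sigma$, and let $z\in\{a,b\}$. In \eqref{Peta}, replace $\eta_3$ by $h$ and the polar angle of $\eta$ by $\w$. By (R2) and \eqref{angles}, each replacement changes $P_\eta(z)$ by $O(t^2/K)$. Also $R^{-1}\le t^2/K$, because $t\ge t_0$. Thus $P_\eta(z)=h(1-\cos(z-\w))+O(t^2/K)$. Subtract the corresponding formula for $\sigma'$.

\item[(ii)] \emph{The first coordinate of $p_{\sigma,\sigma'}$ is at most $-cK$, and the second is at least $cK$.}

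This follows from \eqref{angles}, since $\cos\pi t-\cos3\pi t\gtrsim t^2$.

\item[(iii)] \emph{The points $p_{\sigma,\sigma'}$ are $c$-separated as $(\sigma,\sigma')$ varies.}

Pass from one pair $(\sigma,\sigma')$ to another, and let $d\ge2\pi t/K$ be the larger of the two displacements of $\w$ and $\w'$. If $\w'$ moves by $d$, then by \eqref{angles} and the mean value theorem, the first coordinate changes by at least $hKt^{-2}d(\sin3\pi t-\sin\pi t)\gtrsim1$. If $\w$ moves by $d$, the same holds for the second coordinate.
\end{enumerate}

By (i), there is a fixed $\varphi\in C_c^\infty(\R^2)$ such that $\varphi(T\xi-p_{\sigma,\sigma'})=1$ on the Fourier support of $F_{ij}$. This multiplier is the Fourier transform of a measure $k_{ij}$, namely the image of $e^{2\pi\mathrm{i}\,y\cdot p_{\sigma,\sigma'}}\check\varphi(y)\,dy$ under the transpose of $T$. So hypothesis (b) of Lemma \ref{orth} holds, with $\nu_i$ the image of $|\check\varphi(y)|\,dy$.

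To check (a), suppose that $\widehat{k_{ij}}(\xi)\ne0$, so that $|T\xi-p_{\sigma,\sigma'}|\lesssim1$. If $C_0$, and hence $K$, is large enough, then (ii) gives
\[ P_\xi(a)<0<P_\xi(b). \]
Thus $P_\xi$ is not identically zero and vanishes between $a$ and $b$. It has at most two zeros, so $\xi$ determines the Whitney pair $i$ up to $O(1)$ choices. For each such $i$, property (iii) leaves $O(1)$ choices of $j$.

Finally, let $\Omega_i=\{\max(G_\rho,G_{\rho'})>\lambda\}$. Outside $\Omega_i$, Cauchy--Schwarz gives
\[ \sum_j|F_{ij}|\le D(t,t/K)(G_\rho G_{\rho'})^{1/2}\le D(t,t/K)\lambda , \]
while
\[ \int_{\Omega_i}\sum_j|F_{ij}|^2=\int_{\Omega_i}G_\rho G_{\rho'}\le E(G_\rho,\lambda)+E(G_{\rho'},\lambda). \]
Each plank belongs to $O(1)$ pairs, so Lemma \ref{orth} completes the proof. \qed

\section{A Kakeya-type estimate (Proof of Lemma \ref{kak})}\label{kaksec}

For a plank $\rho$ of scale $t\le\frac14$, define a norm on frequency space by
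\[ \|\xi\|_\rho=R\sup_{\w\in\rho}|P_\xi(\w)| . \]
Let $\w_\rho$ be the left endpoint of $\rho$ and $\mathbf c,\mathbf n,\mathbf t$ the frame there. With $v=\tan\frac{\w-\w_\rho}2$, we have
\[ -(1+v^2)P_\xi(\w)=\mathbf n\cdot\xi+2v\,\mathbf t\cdot\xi-v^2\,\mathbf c\cdot\xi . \]
As $\w$ runs over $\rho$, or over one of its two children $\rho'$, the variable $v$ covers an interval of length $\sim t$ in $[0,4t]$. All norms on the space of quadratic polynomials in $v/t$ are equivalent, so
\[ \|\xi\|_{\rho'}\sim\|\xi\|_\rho\sim R\big(|\mathbf n\cdot\xi|+t|\mathbf t\cdot\xi|+t^2|\mathbf c\cdot\xi|\big)\sim\sup_{x\in U_{\rho,R}}|x\cdot\xi| . \]
In particular, $w_{\rho'}\sim w_\rho$.

Suppose that $\|\xi\|_\rho\lesssim1$ on a set $\Sigma$, and measure distances in the norm $\|\cdot\|_\rho$. Convolve the indicator of the $\frac12$-neighborhood of $\Sigma$ with a standard bump of integral $1$ adapted to the ball of radius $\frac12$. The result is a function $m$ which equals $1$ on $\Sigma$, vanishes at distance more than $1$ from $\Sigma$, and satisfies $|\check m|\lesssim w_\rho$. We call $m$ a \emph{$\rho$-cutoff for $\Sigma$}.

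By \eqref{Peta}, there is an absolute constant $A$ such that $\|\xi\|_\theta\le A$ on the Fourier support of $|f_\theta|^2$. Let $\chi_\rho$ be a $\rho$-cutoff for $\{\|\xi\|_\rho\le A+4\}$. For $\rho$ of scale $t>R^{-1/2}$, put
\[ H_\rho=\sum_{\rho'\text{ child of }\rho}(\check\chi_{\rho'}-\check\chi_\rho)*g_{\rho'},\qquad\text{so that}\qquad|H_\rho|\lesssim g_\rho*w_\rho . \]
Fix $R^{-1/2}<s\le\frac14$ and $\tau\in\bS_s$. Since $\check\chi_\theta*g_\theta=g_\theta$, telescoping gives
\begin{equation}\label{tele}
g_\tau=\check\chi_\tau*g_\tau+\sum_{R^{-1/2}<t\le s}\ \sum_{\rho\in\bS_t,\ \rho\subset\tau}H_\rho .
\end{equation}

Suppose that $\widehat{H_\rho}(\xi)\ne0$. Then $\xi$ is in the Fourier support of some $|f_\theta|^2$ with $\theta\subset\rho$, and $\chi_{\rho'}(\xi)\ne\chi_\rho(\xi)$ for some child $\rho'$. Since $\|\xi\|_{\rho'}\le\|\xi\|_\rho\lesssim\|\xi\|_{\rho'}$, it follows that $\xi$ belongs to
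\[ \Sigma_\rho=\Big\{\xi:\ R\inf_{\w\in\rho}|P_\xi(\w)|\le A,\quad A+4\le\|\xi\|_\rho\le C\Big\}. \]
Let $m_\rho$ be a $\rho$-cutoff for $\Sigma_\rho$, so that $H_\rho=H_\rho*\check m_\rho$. If $m_\rho(\xi)\ne0$, then on $\rho$ the function $R|P_\xi|$ has infimum at most $A+1$ and supremum at least $A+3$. Hence $P_\xi$ is not constant, and $\rho$ contains a solution of $RP_\xi(\w)=\pm(A+2)$. There are at most four solutions, so for each $\xi$ and $t$, at most four planks $\rho\in\bS_t$ have $m_\rho(\xi)\ne0$.

Now fix $t$ and apply Lemma \ref{orth}. The index $i$ runs over the active $\rho\in\bS_t$ inside $\tau$, the index $j$ takes one value, the measures are $\check m_\rho\,dx$, and $\Omega_\rho=\{g_\rho*w_\rho>\beta/N_t^2\}$. By (R3), $D(s,t)/N_t^2\le M/(N_sN_t)\le M/N_s^2$. We obtain
\[ E\Big(\sum_{\rho\in\bS_t,\ \rho\subset\tau}H_\rho,\ \frac{CM\beta}{N_s^2}\Big)\lesssim\sum_{\rho\in\bS_t,\ \rho\subset\tau}E\Big(g_\rho*w_\rho,\frac\beta{N_t^2}\Big). \]
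The first term of \eqref{tele} obeys the same bound with $t=s$, because $|\check\chi_\tau*g_\tau|\lesssim g_\tau*w_\tau$. Therefore, by \eqref{sum},
\[ E\Big(g_\tau,\frac{CLM\beta}{N_s^2}\Big)\lesssim L^2\sum_{R^{-1/2}<t\le s}\ \sum_{\rho\in\bS_t,\ \rho\subset\tau}E\Big(g_\rho*w_\rho,\frac\beta{N_t^2}\Big). \]
Summing over $\tau\in\bS_s$ and over the at most $L$ values of $s$ proves the lemma. \qed

\begin{thebibliography}{GMW24}

\bibitem[BD15]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem[C\'or82]{Cor} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier \textbf{32} (1982), 215--226.

\bibitem[CDW26]{CDW} A. Cushman, C. Demeter and S. Wu, \emph{Diameter-free reverse inequalities and superorthogonality}, arXiv:2609.13105.

\bibitem[Du26]{Du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.

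\bibitem[Fef73]{Fef} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem[GM22]{GM} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.

\bibitem[GMW20]{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, arXiv:2009.07953.

\bibitem[GSW19]{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem[GWZ20]{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem[JO26]{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem[Joh23]{Joh} B. Johnsrude, \emph{Small cap decoupling for the parabola with logarithmic constant}, arXiv:2305.00125.

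\bibitem[PS07]{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem[TVV98]{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem[Wol00]{Wol} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
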